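\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\sg}{\mathbf{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

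\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{alemma}{Lemma}[section]
\newtheorem{athm}[alemma]{Theorem}

\begin{document}

\begin{center}
{\bf\Large Genus Theory and the Exact Growth of Non-$p$ Class Groups\\
in Anticyclotomic Towers}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Iwasawa's formula describes the $p$-part of the class number in the layers
$K_n$ of a $\Z_p$-extension. For a prime $\ell\neq p$, let $\ell^{e_n}$ be the
$\ell$-part. Washington proposed in 1975 that $e_n=\beta p^n+\nu$ for large $n$
(\cite{W1} p.~192).

The published cases of this formula that we know of all have $\beta=0$.
Unbounded growth arises from a construction going back to Iwasawa \cite{Iw}.
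An inert prime $q\neq p$ of an imaginary quadratic field $k$ splits completely
in the anticyclotomic $\Z_p$-extension $k_\infty$. If $t$ such primes ramify in
a cyclic extension $K/k$ of degree $\ell$, genus theory gives
$e_n\geq (t-1)p^n+O(1)$ in the tower $Kk_\infty$. The problem is to decide how
much more there is. We prove:

\medskip
\noindent{\bf Theorem \ref{structure}, \ref{formula}:}
{\it Let $k$ be imaginary quadratic, $p$ any prime and $\ell\nmid 2p$ a prime.
Let $K/k$ be a finite abelian extension whose Galois group has a cyclic Sylow
$\ell$-subgroup. In the tower $Kk_\infty$, the $\ell$-class group modulo the
classes of the primes ramified in $K/k$ has bounded order.

Suppose that $[K:k]=\ell$, that exactly $t$ non-split primes $v\nmid p$ of $k$
ramify in $K$, and that one of them is inert and prime to $\ell$. Then}
\[ e_n=(t-1)p^n+\nu\qquad\text{\it for } n\gg0 . \]

There is a similar explicit formula for abelian extensions of higher degree.
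Without any condition on the ramification, we obtain Washington's formula
whenever $\ell^2\nmid[K:k]$ and $p$ is not inert. For inert $p$ we obtain it
for even and odd $n$ separately.

The difficult case is that of a prime $\ell$ dividing $[K:k]$. Here the class
group does not decompose into eigenspaces, and the elliptic units really are
divisible by $\ell$, so that a non-vanishing theorem modulo $\ell$ cannot be
applied to them as they stand. We deal with the first point as Huber and Kings
\cite{HK} do for Dirichlet characters: the class number formula is transferred
to a lattice adapted to the character, after which a one-sided bound for each
character is enough. For the second point, we divide the underlying modular
unit as far as possible {\em before} evaluating it at CM points. We bound its
divisibility by a sum of local terms, and these are exactly the terms which the
ramified primes contribute to the class number formula.

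It remains to show that evaluation at CM points of large conductor creates no
further divisibility. Here we use the method which Vatsal \cite{Va} and Cornut
\cite{Cor} introduced for Heegner points. The proof rests on the following
results:
\begin{enumerate}
\item the analytic class number formula, Kronecker's second limit formula and
the main theorem of complex multiplication;
\item the description of all modular units by Kubert and Lang \cite{KL};
\item Ihara's theorem on the supersingular points of modular curves \cite{Ih};
\item Ratner's theorem on unipotent flows \cite{Ra}, in the form used by Cornut
and Vatsal \cite{CV}.
\end{enumerate}
No main conjecture is needed, and $p$ and $\ell$ may be split, inert or
ramified in $k$.

We do not treat Washington's conjecture for general $\Z_p$-extensions, nor the
prime $\ell=2$. If the Sylow $\ell$-subgroup is not cyclic, we only give a
criterion for $e_n$ to be bounded.

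\medskip
\noindent{\bf Overview:} Section 1 contains the statements and compares them
with earlier work. Section 2 derives the form of the class number formula that
we need. In section 3 the elliptic units of all layers are assembled into one
family of modular units, and its divisibility is bounded. Section 4 shows that
the bound survives specialization. The main theorems are proved in section 5.
Appendix A deduces a density statement from Ratner's theorem, and appendix B
proves a continuity property of modular units at supersingular primes.

\section{Washington's conjecture for anticyclotomic towers}

\subsection{Towers and new parts}\label{towers}

For a number field $M$ let $A(M)$ be the $\ell$-part of its class group.

\begin{conj}[Washington]\label{conj}
Let $K_\infty/K$ be a $\Z_p$-extension of a number field with layers $K_n$, let
$\ell\neq p$, and write $\#A(K_n)=\ell^{e_n}$. Then there are constants
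$\beta,\nu$ with $e_n=\beta p^n+\nu$ for $n\gg0$.
\end{conj}

From now on $k\subset\C$ is imaginary quadratic with ring of integers $\Oh$,
and $k_\infty=\bigcup k_n$ is its anticyclotomic $\Z_p$-extension. The prime
$\ell$ does not divide $2p$. We fix a finite abelian extension $K/k$ with
$K\cap k_\infty=k$, and put $M_n=Mk_n$ for $k\subset M\subset K$ and
$n\leq\infty$. Thus
\[ \Gal(K_n/k)=\Delta\times\Gamma_n,\qquad \Delta\cong\Gal(K/k),\qquad
\Gamma_n=\Gal(K_n/K). \]
The condition $K\cap k_\infty=k$ is harmless for conjecture \ref{conj}. In
general one replaces $K$ by the fixed field of a complement to the torsion in
$\Gal(Kk_\infty/k)$, and this only renumbers the high layers.

The primes above $p$ and the primes split in $k/\Q$ are finitely decomposed in
$k_\infty$. All other primes of $k$ split completely in $k_\infty$. The
decomposition group $D_v\subset\Gal(K_\infty/k)$ of such a prime therefore lies
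in $\Delta$.

The {\em new part} $X^\new$ of a $\Z_{(\ell)}[\Gamma_n]$-module $X$ is the kernel
of the norm for the subgroup of order $p$. This is an exact functor, and
$A(K_n)=A(K_{n-1})\oplus A(K_n)^\new$.

\subsection{Main theorems}

Write $\Delta=\Delta'\times C$, where $C$ is the Sylow $\ell$-subgroup, and put
$F=K^C$. Let $\Sigma$ be the set of primes $v\nmid p$ of $k$ which are not split
in $k/\Q$ and which ramify in $K/F$. For a character $\theta$ of
$\Delta'=\Gal(F/k)$ put
\[ \Sigma_\theta=\{v\in\Sigma\mid \theta(D_v)=1\},\qquad
t_\theta=\#\Sigma_\theta . \]

\begin{thm}\label{structure}
Assume that $C$ is cyclic. For $n\gg0$ the group $A(K_n)^\new$ is generated by
the new parts of the classes of the primes above $\Sigma$. In particular, $e_n$
is bounded if $\ell\nmid[K:k]$.
\end{thm}

\begin{thm}\label{formula}
Assume that $C$ is cyclic of order $\ell^a$ and that the primes above $\Sigma$
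are totally ramified in $K/F$. (Both conditions hold if $\ell^2\nmid[K:k]$.)
\begin{description}
\item[a)] Suppose that every non-empty $\Sigma_\theta$ contains an inert prime
not dividing $\ell$, and put $b=\sum_\theta\max(t_\theta-1,0)$. Then for $n\gg0$
\[ A(K_n)^\new\cong(\Z/\ell^a)^{b(p^n-p^{n-1})},\qquad e_n=ab\,p^n+\nu . \]
\item[b)] In all cases there are $\beta,\beta',\nu\in\Q$ with
$e_n=\beta p^n+\beta'(-p)^n+\nu$ for $n\gg0$. If $p$ is not inert in $k$, then
$\beta'=0$.
\end{description}
\end{thm}

\begin{thm}\label{criterion}
Let $C$ be arbitrary, and assume that $\Sigma$ consists of inert primes not
dividing $\ell$. Then $e_n$ is bounded if and only if $t_\theta\leq1$ for all
$\theta$.
\end{thm}

We compare this with what was known.
\begin{enumerate}
\item Washington \cite{W2} proved that $e_n$ is bounded in the cyclotomic
$\Z_p$-extension of an abelian field. Lamplugh \cite{La} proved an analogue for
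the $\Z_p$-extension ramified at one split prime of $k$. He assumes, among other
things, that $k$ has class number one, that $\ell$ splits and that
$\ell\nmid[K:k]$.
\item Kundu and Lei \cite{KuLe} proved boundedness in the anticyclotomic tower
over certain ray class fields $K$. They assume that $k$ has class number one,
that $p,\ell\geq5$ and all primes in the conductor are split, and that
$\ell\nmid[K:k]$. Their proof uses Hida's non-vanishing results \cite{Hi} and
Rubin's main conjecture.
\item Finis \cite{Fi} and Burungale, He, Kobayashi and Ota \cite{BHKO} compute
the generic $\ell$-adic valuation of central Hecke $L$-values in anticyclotomic
families as a sum of local terms. Proposition \ref{bound} and corollary
\ref{index} are a counterpart for the derivative at $0$.
\item The analogue of conjecture \ref{conj} for towers of graphs is a theorem
of Lei and Valli\`eres \cite{LV}.
\item We do not claim that $\beta'=0$ in \ref{formula} b) when $p$ is inert.
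\end{enumerate}

\section{First steps in the proof}

\subsection{Overview}

The $\theta$-part of $A(K_n)$ depends only on the fixed field of
$\ker\theta\subset\Delta'$. Hence it suffices to prove theorem \ref{structure}
when $K/k$ is cyclic, and for the faithful $\theta$. {\em We assume that $K/k$ is
cyclic until the end of section \ref{proofstructure}.} The steps are these.
\begin{enumerate}
\item The class number formula expresses the index of an elliptic unit as a
product of two factors. One is the order of the group which we want to vanish.
The other counts ramified primes (\ref{cnf}).
\item The divisibility of the corresponding modular unit is at most what the
second factor accounts for (\ref{bound}).
\item In high layers, the elliptic unit is no more divisible than the modular
unit (\ref{index}). So the first factor is $1$.
\end{enumerate}

\subsection{Coefficients}\label{coeff}

Let $\A$ and $\A_k$ be the finite adeles of $\Q$ and $k$. We identify
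$\Gh=\Gal(k^{\rm ab}/k)$ with $\A_k^\times/k^\times$, normalized so that
\eqref{cm} below holds, and write $[s]$ for the class of $s$. Choose
$\tau\in k^\times$ with $\bar\tau=-\tau$. For small $t\in\Z_p$ put
\[ \gamma(t)=[\exp(t\tau)],\qquad \exp(t\tau)\in k_p^\times=(k\otimes\Q_p)^\times . \]
After multiplying $\tau$ by a power of $p$, the group $\gamma(p^n\Z_p)$ maps
isomorphically onto $\Gal(K_\infty/K_n)$ for $n\gg0$.

Let $W$ be the ring of integers of a finite unramified extension of $\Q_\ell$
containing the roots of unity of order $2p\cdot\#\Delta'$. Let $p^h$ be the
number of $p$-power roots of unity in $W$. The letter $\xi$ always denotes a
faithful character $p^{-h}\Z_p/\Z_p\to W^\times$. For $n\gg0$ the map
$b\mapsto\gamma(p^nb)$ identifies $p^{-h}\Z_p/\Z_p$ with the subgroup of order
$p^h$ of $\Gamma_n$. For a $\Z_{(\ell)}[\Delta\times\Gamma_n]$-module $X$ this
gives a decomposition into eigenspaces
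\[ X^\new\otimes W=\bigoplus_{\theta,\xi}X_{\theta,\xi}. \]
If $\zeta\in W$ has order $p^h$, the polynomial $T^{p^j}-\zeta$ is irreducible
modulo $\ell$ for every $j$. Hence $W_n=W[\Gamma_n]_\xi$ is a discrete valuation
ring, unramified of degree $p^{n-h}$ over $W$. As in \cite{W2}, this replaces
the characters of $\Gamma_n$ by the finitely many $\xi$.

If $C\neq1$, let $c$ be a generator of $C$, let $C_1=\langle c_1\rangle$ be the
subgroup of order $\ell$, and put
\[ \NN=\sum_{\sigma\in C_1}\sigma,\qquad \kappa=c_1-1,\qquad \lambda=c-1 . \]
If $C=1$, put $\NN=0$, $\kappa=1$ and $\lambda=\ell$. In the group ring of
$\Delta$, each of $\NN$ and $\kappa$ generates the annihilator of the other. For
faithful $\theta$, the ring $O=W[\Delta]_\theta/(\NN)$ is a discrete valuation
ring with uniformizer $\lambda$, totally ramified over $W$. So $O\otimes_WW_n$
is also a discrete valuation ring with uniformizer $\lambda$. Let
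$\psi:\Gh\to\Delta\to O^\times$ be the tautological character. We write $X[\NN]$
for the kernel of $\NN$ on $X$.

\begin{defn}\label{Tdef}
Put $T=\sum_v[C:D_v]$, where $v$ runs through the non-split primes $v\nmid p$ of
$k$ which ramify in $K$ and satisfy $D_v\subset C$.
\end{defn}

\subsection{The class number formula}

Let $n\gg0$ and $G=\Delta\times\Gamma_n$. Let $e\in\Z_{(\ell)}[G]$ be the
idempotent belonging to the characters which are faithful on $\Delta'$ and
faithful on $\Gamma_n$. Put
\[ A=eA(K_n),\qquad E=e(\Oh_{K_n}^\times\otimes\Z_{(\ell)}). \]
The group $E$ is torsion free, because $\gamma(t)$ fixes $\mu_{\ell^\infty}$. If
$C\neq1$, put $K'=K^{C_1}$. Let $A^\amb\subset A$ be the subgroup coming from
$C_1$-invariant ideals, and let $P=e\bigoplus_w\Z/\ell$, where $w$ runs through
the primes ramified in $K_n/K'_n$. If $C=1$, put $A^\amb=P=0$. We write
$\|z\|=|z|^2$ for $z\in\C$.

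\begin{prop}\label{cnf}
Suppose that $\varepsilon\in E\otimes\Q$ satisfies
\[ \Big|\sum_{\sigma\in G}\rho(\sigma)\log\|\sigma\varepsilon\|\Big|
=|L'(0,\rho^{-1})| \]
for all characters $\rho$ of $G$ which are faithful on $\Delta$ and on
$\Gamma_n$. Then, with the generalized index on the right,
\[ \#(A/A^\amb)\cdot\#P=\big[E[\NN]:\Z_{(\ell)}[G]\,\kappa\varepsilon\big]. \]
\end{prop}

\begin{proof}
We compute in $\R^\times/\Z_{(\ell)}^\times$. Let $\Rh=e\Z_{(\ell)}[G]$. The map
$\Log(u)=\sum_\sigma\log\|\sigma u\|\,\sigma^{-1}$ identifies $E\otimes\R$ with
$e\R[G]$. The idempotent $e$ is an integral combination of the idempotents of
subgroups of $\Delta'\times\Gamma_n$. These have order prime to $\ell$, so the
class number formulas of their fixed fields combine to
\[ \#A\cdot[\Rh:\Log E]=\prod_{\rho(e)=1}L'(0,\rho). \]
Multiplication by $\Log\varepsilon$ maps $\Rh[\NN]=\kappa\Rh$ onto
$\Log(\Z_{(\ell)}[G]\kappa\varepsilon)$. Up to sign, its determinant is the
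product of the $L'(0,\rho)$ over the characters in the statement. This settles
the case $C=1$.

Let $C\neq1$ and $A'=eA(K'_n)$. The same formula for $K'$ says that
$\#A'\cdot[\NN\Rh:\Log E^{C_1}]$ is the product of the remaining $L'(0,\rho)$.
The sequence $0\to X[\NN]\to X\to\NN X\to0$, for $X=\Rh$ and $X=E$, gives
\[ [\Rh:\Log E]=\big[\Rh[\NN]:\Log E[\NN]\big]\cdot[\NN\Rh:\Log E^{C_1}]
\cdot\#\hat H^0(C_1,E). \]
Dividing the two class number formulas we find
\[ \frac{\#A\cdot\#\hat H^0(C_1,E)}{\#A'}
=\big[E[\NN]:\Z_{(\ell)}[G]\kappa\varepsilon\big]. \]
The group of $C_1$-invariant ideals of $K_n$ modulo the principal ideals of
$K'_n$ has $e$-part of order $\#A'\cdot\#P$. It maps onto $A^\amb$, and by
Hilbert's theorem 90 the kernel is $H^1(C_1,E)$. Finally $E\otimes\Q$ is free
over $\Q[C_1]$, so that $\#H^1(C_1,E)=\#\hat H^0(C_1,E)$.
\end{proof}

\begin{lemma}\label{Plength}
For $n\gg0$ and faithful $\theta$, the dimension of $P_{\theta,\xi}$ over
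$W_n/\ell$ is $T$.
\end{lemma}

\begin{proof}
We may assume $C\neq1$. Finitely decomposed primes contribute nothing to the new
part for $n\gg0$. Any other prime $v$ ramified in $K/K'$ contributes the
$\theta$-part of $(W_n/\ell)[\Delta/D_v]$. This has dimension $[C:D_v]$ if
$D_v\subset C$, and vanishes otherwise. A prime with $D_v\subset C$ which
ramifies in $K/k$ also ramifies in $K/K'$.
\end{proof}

\section{Modular units}

\subsection{Siegel units and CM points}

Let $Y=\varprojlim Y(N)$ be the scheme over $\Q$ classifying elliptic curves
with a $\hat\Z$-linear isomorphism of $\hat\Oh$ onto the Tate module. The group
$\GL(\A_k)\cong\GL_2(\A)$ of $\A$-linear automorphisms of $\A_k$ acts on $Y$ from
the right, and $\Q^\times$ acts trivially. Hence it acts from the left on
\[ \Uh=\varinjlim\Gamma(Y(N),\mathbb{G}_m)\qquad\text{and}\qquad
\bar\Uh=\Uh/(\Q^{\rm ab})^\times . \]
Elements of determinant $1$ fix the constants $(\Q^{\rm ab})^\times$. The group
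$\bar\Uh$ is torsion free. As the cusps are rational over $\Q^{\rm ab}$, it is
also the group of modular units of all levels over $\bar\Q$, modulo constants,
on any one geometric component. We write these groups additively when they are
tensored with a ring.

For $g\in\GL(\A_k)$ let $x(g)$ be the curve $\C/(k\cap g\hat\Oh)$ with the level
structure $g$. Then $x(g)g'=x(gg')$. By the main theorem of complex
multiplication (\cite{Shi} chapters 5 and 6), $x(g)$ is defined over
$k^{\rm ab}$ and
\begin{equation}\label{cm}
[s]\,x(g)=x(sg)\qquad(s\in\A_k^\times).
\end{equation}

Let $S(\A_k,R)$ be the module of locally constant $R$-valued functions with
compact support, with the action $g\phi=\phi\circ g^{-1}$. To
$\phi\in S(\A_k,\Z)$ with $\phi(0)=0$ one attaches the {\em Siegel unit}
$\sg_\phi\in\Uh\otimes\Q$. The map $\phi\mapsto\sg_\phi$ is additive and
$\GL(\A_k)$-equivariant. It sends the characteristic function of $z+\hat\Oh$ to
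the Siegel function of index $z$ (\cite{KL} chapter 2, \cite{Col} {\S}1). If the
order of $z$ modulo $\hat\Oh$ is divisible by $p$, the CM values of this
function are units outside $p$.

The series $Z(\phi,z)=\sum_{\alpha\in k^\times}\phi(\alpha)\|\alpha\|^{-z}$
continues meromorphically and vanishes at $z=0$. Kronecker's second limit
formula reads
\begin{equation}\label{kronecker}
\log\|\sg_\phi(x(g))\|=-Z'(g\phi,0).
\end{equation}

\begin{thm}[Kubert--Lang]\label{KL}
The map $\phi\mapsto\sg_\phi$ induces an isomorphism from the kernel of
$\phi\mapsto\phi(0)$ on the coinvariants $S(\A_k,\Z[1/2])_{\Q^\times}$ onto
$\bar\Uh\otimes\Z[1/2]$.
\end{thm}

\rem These coinvariants are the even part of the universal ordinary
distribution on $\Q^2/\Z^2$. The theorem combines three results of \cite{KL}. At
level $N$, this even part is free of rank equal to the number of cusps
(chapter 1). The Siegel functions of level $N$ generate a group of rank one less
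(chapter 2). The Siegel functions generate $\bar\Uh$ up to $2$-cotorsion
(chapter 4).

\subsection{Families}

Let $\A_k^p$ be the adeles away from $p$. Let $\Gh^\rat\subset\Gh$ be the image
of $\Q_p^\times\times(\A_k^p)^\times$; it is the quotient of this group by
$\Q^\times$. It acts on $\Uh$, and the action commutes with that of $\GL(k_p)$.
Moreover $\Gh/\Gh^\rat=k_p^\times/\Q_p^\times k^\times$.

\begin{defn}
The module of {\em families} is the $\Gh\times\GL(k_p)$-module
$\Sh=\Z[\Gh]\otimes_{\Z[\Gh^\rat]}\Uh$. For $g\in\GL(k_p)$ define
\[ \ev_g:\Sh\to(k^{\rm ab})^\times,\qquad
\sigma\otimes f\mapsto\sigma\big(f(x(g))\big). \]
\end{defn}

By \eqref{cm}, the map $\ev_g$ is well defined and $\Gh$-equivariant. It
satisfies $\ev_g(g'y)=\ev_{gg'}(y)$, and $[t]\ev_g(y)=\ev_{tg}(y)$ for
$t\in k_p^\times$. Every family, also with coefficients in $W$, can be written as
\begin{equation}\label{components}
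y=\sum_{i=1}^d[s_i]\otimes f_i,\qquad
s_i\in k_p^\times\text{ pairwise distinct modulo }\Q_p^\times k^\times .
\end{equation}
Then $\ev_g(y)=\sum_if_i(x(s_ig))$.

We use the basis $1,\tau$ of $k_p$ to write elements of $\GL(k_p)$ as matrices.
Put
\[ a_n=p^{-\lfloor n/2\rfloor}\begin{pmatrix}1&0\\0&p^n\end{pmatrix},\qquad
u(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad y_n=\ev_{a_n}(y). \]
For $\alpha,\alpha'\in\Q_p$ we have
\[ a_n^{-1}(\alpha+\alpha'\tau)a_n=
\begin{pmatrix}\alpha&p^n\tau^2\alpha'\\p^{-n}\alpha'&\alpha\end{pmatrix}. \]
Hence $a_n^{-1}\exp(p^nb\tau)a_n\to u(b)$, uniformly for bounded $b$. Each family
$y$ is fixed by an open subgroup of $\GL(k_p)$. So for $n\gg0$, depending on $y$,
\begin{equation}\label{transport}
\gamma(p^nb)\,y_n=(u(b)y)_n\qquad(b\in p^{-h}\Z_p).
\end{equation}

Let $\Sh_\xi\subset\Sh\otimes W$ be the submodule on which $u(b)$ acts by
$\xi(b)$ for all $b\in p^{-h}\Z_p$. It is cut out by an idempotent $e_\xi$, since
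$p$ is invertible in $W$. The constants are killed by $e_\xi$. Therefore
$\Sh_\xi$ is unchanged if $\Uh$ is replaced by $\bar\Uh$, and it is torsion free.

Let $y\in\Sh_\xi$ be fixed by $\Gal(k^{\rm ab}/K_\infty)$. By \eqref{transport}
and the flatness of $W$, the element $y_n$ lies in the $\xi$-eigenspace of
$K_n^\times\otimes W$ for $n\gg0$. This eigenspace is also torsion free.

\subsection{The elliptic family and its relation to $L$-values}\label{elliptic}

Let $\ff$ be the prime-to-$p$ part of the conductor of $K/k$. Choose
$r\geq\max(h,2)$ such that $1+p^r\Z_p\subset k_p^\times$ acts trivially on $K$.
Let $\phi$ be the characteristic function of
\[ (1+p^r\Z_p+\Z_p\tau)\times(1+\ff\hat\Oh^p)\subset k_p\times\A_k^p . \]
Let $U_\infty$ be the product of $1+p^r\Z_p$ and the group of units of
$\hat\Oh^p$ congruent to $1$ modulo $\ff$. It fixes $\phi$. Its fixed field
$L_\infty\subset k^{\rm ab}$ is a finite extension of $K_\infty$.

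\begin{defn}
The {\em elliptic family} of $K$ is
\[ \varepsilon=\sum_{\delta\in\Gal(L_\infty/K_\infty)}\delta\otimes\sg_\phi
\in\Sh\otimes\Q . \]
\end{defn}

It is fixed by $\Gal(k^{\rm ab}/K_\infty)$ and by $u(\Z_p)$. So
$\varepsilon_n\in K_n^\times\otimes\Q$ for $n\gg0$. It is a unit outside $p$, and
$p$ is finitely decomposed, so $e\varepsilon_n\in E\otimes\Q$. The class of
$\sg_\phi$ lies in $\bar\Uh$. Hence the component $\varepsilon_{\theta,\xi}$ of
$\varepsilon$ lies in $\Sh_\xi$, and its $n$-th term lies in $E_{\theta,\xi}$.

\begin{lemma}\label{Lvalue}
For $n\gg0$ the element $e\varepsilon_n$ satisfies the hypothesis of
proposition \ref{cnf}.
\end{lemma}

\begin{proof}
Put $U_n=U_\infty\exp(p^n\Z_p\tau)$. For $n\gg0$, its $p$-component is
$1+p^r\Z_p+p^n\Z_p\tau$, it meets $k^\times$ trivially, and its fixed field $L_n$
satisfies $\Gal(L_n/K_n)=\Gal(L_\infty/K_\infty)$. The scalar factor in $a_n$ only
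replaces $\varepsilon_n$ by a conjugate, so we may omit it. Put
$\phi_n=\diag(1,p^n)\phi$. Unfolding gives
\[ \sum_{s\in\A_k^\times/k^\times U_n}\rho(s)|s|^{-z}Z(s\phi_n,z)
=\sum_{s\in\A_k^\times/U_n}\phi_n(s)\rho(s)^{-1}|s|^z . \]
The right side is $L(z,\rho^{-1})$ without the Euler factors at $\ff p$. These
factors are trivial, because $\rho$ ramifies at every prime dividing $\ff p$. Now
differentiate at $z=0$ and use \eqref{cm} and \eqref{kronecker}.
\end{proof}

\subsection{The divisibility of the elliptic family}

Fix $\xi$ and a faithful $\theta$. Let $M\subset\Sh_\xi$ be the submodule of
elements which are fixed by $\Gal(k^{\rm ab}/K_\infty)$, lie in the
$\theta$-eigenspace of $\Delta'$, and are killed by $\NN$. It is a torsion free
$O$-module, and $\Sh_\xi/M$ is torsion free. It contains
$\kappa\varepsilon_{\theta,\xi}$.

\begin{prop}\label{bound}
The element $\kappa\varepsilon_{\theta,\xi}$ does not lie in $\lambda^{T+1}M$.
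\end{prop}

\begin{proof}
For a $W$-linear map $\mu:\Sh_\xi\to O$ and $y\in\Sh_\xi$ fixed by
$\Gal(k^{\rm ab}/K_\infty)$, put
\[ \tilde\mu(y)=\sum_{\delta\in\Delta}\mu(\delta y)\delta^{-1}\in O[\Delta]. \]
The map $\tilde\mu$ is $\Delta$-equivariant. Suppose that
$\kappa\varepsilon_{\theta,\xi}=\lambda^jy$ with $y\in M$. Then $\tilde\mu(y)$ is
killed by $\NN$, so it equals $\kappa z$ for some $z\in O[\Delta]$. It follows
that $\tilde\mu(\varepsilon_{\theta,\xi})-\lambda^jz\in\NN O[\Delta]$, and so
$\psi(\tilde\mu(\varepsilon_{\theta,\xi}))\in\lambda^jO$. Hence it is enough to
find $\mu$ for which $\psi(\tilde\mu(\varepsilon_{\theta,\xi}))$ has valuation $T$.

{\em Construction of $\mu$.} For each rational prime $q$ choose
$t_q\in k_q^\times$, with $t_q=q^{-1}$ for almost all $q$. For a function $\Phi_q$
on $k_q$ put $(\partial_q\Phi_q)(x)=\Phi_q(x)-\Phi_q(t_qx)$. Define a linear form
on $S(\A_k,\Z)$ by
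\[ \mu_0\Big(\bigotimes_q\Phi_q\Big)=\sum_{x\in\Q^\times}\prod_q(\partial_q\Phi_q)(x). \]
Each $\partial_q\Phi_q$ has compact support and vanishes near $0$. For almost all
$q$, its restriction to $\Q_q$ is the characteristic function of $\Z_q^\times$.
So the sum is finite. The form $\mu_0$ is invariant under $\Q^\times$. By theorem
\ref{KL} it defines a linear form on $\bar\Uh\otimes W$. Let $\mu$ be this form on
the summand $1\otimes\bar\Uh$, and zero on the summands belonging to the other
cosets of $\Gh^\rat$.

{\em Factorization.} We have
\[ \psi(\tilde\mu(\varepsilon_{\theta,\xi}))
=\sum_{\delta\in\Gal(L_\infty/k_\infty)}\psi(\delta)^{-1}
\mu(\delta\otimes\sg_{e_\xi\phi}), \]
and only the $\delta$ coming from $\Gh^\rat$ contribute. An idele
$s\in\Q_p^\times\times(\A_k^p)^\times$ acts trivially on $k_\infty$ if and only if
the ideal $\mathfrak a$ of its prime-to-$p$ part satisfies
$\mathfrak a=\bar{\mathfrak a}$. Indeed, if $\alpha$ generates a power of
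$\mathfrak a$, both conditions say that $\alpha/\bar\alpha$ is a root of unity.
Modulo $\Q_{>0}^\times$, these ideles are uniquely represented by
$\Ah=\prod_q\Ah_q$, where
\[ \Ah_p=\Z_p^\times,\qquad
\Ah_q=\begin{cases}\Oh_q^\times&\text{$q\neq p$ unramified in $k$,}\\
\Oh_q^\times\cup\varpi_q\Oh_q^\times&\text{$q\neq p$ ramified in $k$,}\end{cases} \]
and $\varpi_q$ is a uniformizer. The set $\Ah/U_\infty$ covers each contributing
$\delta$ twice, because of the element $-1$. Put
\[ \Phi=\sum_{s\in\Ah/U_\infty}\psi(s)^{-1}\,s\,e_\xi\phi=\bigotimes_q\Phi_q . \]
Then $\Phi_q(zx)=\psi_q(z)^{-1}\Phi_q(x)$ for $z\in\Z_q^\times$. As $\psi$ is
trivial on $\Q^\times$, we get
\[ \psi(\tilde\mu(\varepsilon_{\theta,\xi}))=\tfrac12\mu_0(\Phi)=\prod_qm_q,
\qquad m_q=\sum_{j\in\Z}\psi_q(q)^j(\partial_q\Phi_q)(q^j). \]

{\em The local factors.} We now choose the $t_q$.
\begin{enumerate}
\item Let $q=p$. The function $\Phi_p$ is supported on $\Z_p^\times+\Q_p\tau$, and
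$\Phi_p(1)=p^{-h}$. With $t_p=\tau$ we get $m_p=p^{-h}$.
\item Let $q\neq p$ be prime to $\ff$. If $q$ is unramified in $k$, then
$\Phi_q=1_{\Oh_q}$ and we take $t_q=q^{-1}$. Otherwise
$\Phi_q=1_{\Oh_q}+\psi_q(\varpi_q)^{-1}1_{\varpi_q\Oh_q}$ and we take
$t_q=\varpi_q^{-1}$. In both cases $m_q=1$.
\item Let $q=v\bar v$ be split, with $v\mid\ff$. Then $\Phi_q$ is supported on
$\Oh_v^\times\times\Oh_{\bar v}$ and $\Phi_q(1)=1$. With $t_q=(1,q^{-1})$ we get
$m_q=1$.
\item Let $v\mid\ff$ be the only prime above $q$. Then
$\Phi_q=\psi_q^{-1}1_{\Ah_q}$, and $\Ah_q$ is a fundamental domain for $q^\Z$ in
$k_q^\times$. So $m_q=1-\psi_q(t_q)^{-1}$. Let $t_q$ map to a generator of $D_v$.
Then $m_q$ has valuation $[C:D_v]$ if $D_v\subset C$, and is a unit otherwise.
\end{enumerate}
The valuations add up to $T$.
\end{proof}

\section{Specialization of families}

\subsection{Supersingular reduction}\label{reduction}

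Let $q\neq p$ be a prime which does not split in $k$, and fix an embedding
$\bar\Q\subset\bar\Q_q$. The curve $\C/\Oh$ has potentially supersingular
reduction. The endomorphism ring $R$ of the reduction is a maximal order in a
definite quaternion algebra $B\supset k$. The action on the Tate module
identifies $B\otimes\Q_p$ with $\End_{\Q_p}(k_p)$. In this way the group
$R[1/p]^1$ of elements of norm one becomes a cocompact lattice in $\SL(k_p)$.

Let $N\geq3$ be prime to $q$. We use two classical facts.

First, the map sending $g$ to the reduction of $x(g)$ takes each coset of
$\SL(k_p)$ in $\GL(k_p)$ {\em onto} the set of supersingular points of one
geometric component of $Y(N)$ modulo $q$. This follows from Deuring's description
of these points and strong approximation for $B^1$.

Second, the $q^2$-Frobenius acts on supersingular points by multiplying the
level structure by $-q$. Twisting by this automorphism gives each geometric
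component of the complete curve $X(N)$ a model $X$ over $\F_{q^2}$ on which all
supersingular points are rational.

\begin{thm}[Ihara \cite{Ih}]\label{ihara}
A connected finite \'etale cover of $X$ in which all supersingular points split
completely has degree one.
\end{thm}

\subsection{Non-vanishing modulo $\ell$}

\begin{prop}\label{nonvanishing}
Assume that $\ell\mid q^2-1$. Let $y\in\Sh_\xi$ be not divisible by $\ell$, and
assume that the $f_i$ in \eqref{components} are fixed by
$\Q_q^\times\GL(\Oh_q)$. Then for $n\gg0$, the conjugates $[t]y_n$ with
$t\in k_p^\times$ reduce to elements of $\F_{q^2}^\times\otimes W$, and not all of
these are divisible by $\ell$.
\end{prop}

\begin{proof}
Let $\Uh'\subset\Uh$ be the group of units which are fixed by
$\Q_q^\times\GL(\Oh_q)$ and which extend to units on $Y(N)$ over $\Z_{(q)}$, for
some $N$ prime to $q$. The element $u=u(p^{-h})$ preserves the geometric
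components. So $uf/f\in\Uh'$ for every $f\in\Uh$ fixed by
$\Q_q^\times\GL(\Oh_q)$. On the $f_i$, the operator $u-1$ is multiplication by the
unit $\xi(p^{-h})-1$. Hence $f_i\in\Uh'\otimes W$.

An element of $\Uh'$ is invariant under multiplication of the level structure by
$-q$. Its reduction is therefore defined over Ihara's model, and it takes values
in $\F_{q^2}^\times$ at supersingular points. We obtain functions
\[ \varphi_i:\GL(k_p)\to\F_{q^2}^\times\otimes W/\ell,\qquad g\mapsto f_i(x(g)). \]

Since $y$ is not divisible by $\ell$, some $f_i$ is non-zero in
$\bar\Uh\otimes W/\ell$. We claim that this $\varphi_i$ is non-constant on every
coset of $\SL(k_p)$. Choose a basis of $W/\ell$ over $\F_\ell$. One coordinate of
$f_i$ is represented by an element $f\in\Uh'$ which is not an $\ell$-th power in
$\bar\Uh$. After replacing the level $N$ by $N\ell$, the divisor of $f$ is
divisible by $\ell$. So $f^{1/\ell}$ defines an \'etale cover of degree $\ell$ of
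the smooth proper model of $X(N)$. It is connected over each geometric component
in characteristic zero, and hence also in characteristic $q$.

Suppose that $f$ were constant modulo $\ell$-th powers on the supersingular
points of a component $X$. After dividing $f$ by a constant in
$\F_{q^2}^\times$, all these points would split completely in the cover. This
contradicts theorem \ref{ihara}. The claim now follows from the surjectivity
recalled in \ref{reduction}.

The class of $[t]y_n$ is $\sum_i\varphi_i(s_ita_n)$. By lemmas \ref{continuity}
and \ref{density}, for $n\gg0$ the summands take all their values on the relevant
cosets independently of each other as $t$ varies. So the sum is not constant.
\end{proof}

\begin{cor}\label{primitive}
Let $y\in\Sh_\xi$ be not divisible by $\ell$. Then for $n\gg0$ the element $y_n$
does not lie in $\ell(\Oh_{K_n}^\times\otimes W)$.
\end{cor}

\begin{proof}
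Let $N$ be a common level of the $f_i$. Choose a prime $q\nmid Np\ell$ whose
Frobenius in the Galois closure of $K(\mu_{N\ell})$ over $\Q$ is complex
conjugation. Then $q$ is inert in $k$ and $q\equiv-1\bmod N\ell$, so the
hypotheses of the proposition hold. Moreover $q\Oh$ splits completely in
$K_\infty$. Hence all units of $K_n$ reduce into $\F_{q^2}^\times$, and the
reduction of an element of $\ell(\Oh_{K_n}^\times\otimes W)$ is divisible by
$\ell$ in $\F_{q^2}^\times\otimes W$.
\end{proof}

\begin{cor}\label{index}
For $n\gg0$ the element $(\kappa\varepsilon_{\theta,\xi})_n$ does not lie in
$\lambda^{T+1}E[\NN]_{\theta,\xi}$.
\end{cor}

\begin{proof}
By proposition \ref{bound} we can write
$\kappa\varepsilon_{\theta,\xi}=\lambda^jy$ with $j\leq T$ and
$y\in M\smallsetminus\lambda M$. Then $y'=(\ell/\lambda)y$ is not divisible by
$\ell$ in $M$, and hence not in $\Sh_\xi$. Suppose that
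$\lambda^jy_n=\lambda^{j+1}z$ with $z\in E[\NN]_{\theta,\xi}$. Both $y_n$ and $z$
lie in the torsion free $O$-module
$(K_n^\times\otimes\Z_{(\ell)})[\NN]_{\theta,\xi}$. So $y_n=\lambda z$ and
$y'_n=\ell z$. For $n\gg0$ this contradicts corollary \ref{primitive}.
\end{proof}

\section{Proof of the main theorems}

\subsection{Generation by ramified primes}\label{proofstructure}

\begin{proof}[Proof of theorem \ref{structure}]
There are only finitely many pairs $(\theta,\xi)$, so we may take $n$ large for
all of them. The module $E[\NN]_{\theta,\xi}$ is free of rank one over the
discrete valuation ring $O\otimes_WW_n$. By corollary \ref{index}, its quotient
by $(\kappa\varepsilon_{\theta,\xi})_n$ has length at most $T$. Summing over
$\xi$ and the faithful $\theta$, and using lemma \ref{Plength}, we get
\[ \big[E[\NN]:\Z_{(\ell)}[G]\,\kappa e\varepsilon_n\big]\leq\#P . \]
Proposition \ref{cnf} and lemma \ref{Lvalue} now force $A=A^\amb$.

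If $C=1$, this says that $A=0$. Otherwise let $A_\Sigma\subset A$ be the
submodule coming from the primes above $\Sigma$. The other ramified primes are
finitely decomposed and are killed by $e$. So $A^\amb$ is the sum of $A_\Sigma$
and the image of $A'=eA(K'_n)$. The norm $A\to A'$ is surjective, because
$\Gamma_n$ acts trivially on the cokernel of $A(K_n)\to A(K'_n)$. Hence the image
of $A'$ is $\NN A$, and $A=A_\Sigma+\NN A$. Since $\NN$ is nilpotent modulo
$\ell$, Nakayama's lemma gives $A=A_\Sigma$.
\end{proof}

\subsection{The genus group}

Now let $K/k$ be any finite abelian extension, and let $\theta$ be any character
of $\Delta'$. We apply the preceding results to the cyclic field
$F_\theta\subset F$ cut out by $\theta$, for which $C=1$ and $T=0$. Let
$y=y_{\theta,\xi}$ be the $(\theta,\xi)$-component of its elliptic family. By
\ref{bound}, $y$ is not divisible by $\ell$. By \ref{index} and \ref{structure},
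for $n\gg0$
\[ (\Oh_{F_n}^\times\otimes\Z_{(\ell)})_{\theta,\xi}=W_ny_n,\qquad
A(F_n)^\new=0 . \]

Consider the largest unramified $\ell$-extension of $K_n$ which is abelian over
$F_n$. Its Galois group over $F_n$ differs from the coinvariants $A(K_n)_C$ by
$C$ and by a quotient of $\bigwedge^2C$. The group $\Gamma_n$ acts trivially on
both. So class field theory gives, for $n\gg0$, an exact sequence
\begin{equation}\label{genus}
W_ny_n\longrightarrow\bigoplus_{v\in\Sigma_\theta}I_v\otimes W_n
\longrightarrow\big(A(K_n)_C\big)_{\theta,\xi}\longrightarrow0 .
\end{equation}
Here $I_v\subset C$ is the inertia group of $v$ in $K/F$, and the first map is
given by the norm residue symbols at the primes above $v$.

\begin{lemma}\label{tame}
Let $v=q\Oh\in\Sigma_\theta$ be inert with $q\neq\ell$. Then for $n\gg0$ the image
of $y_n$ generates $I_v\otimes W_n$.
\end{lemma}

\begin{proof}
The group $I_v$ is a non-trivial quotient of $\F_{q^2}^\times$. In particular it
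is cyclic and $\ell\mid q^2-1$. As $v$ is inert and unramified in $F_\theta$, all
translates of $\phi$ by ideles are fixed by $\GL(\Oh_q)$. As $\theta(D_v)=1$, the
group $\Q_q^\times\subset\Gh^\rat$ fixes $y$, and therefore each $f_i$ in
\eqref{components}. So proposition \ref{nonvanishing} applies to this prime $q$.

The residue fields of $F_n$ above $v$ have degree prime to $\ell$ over
$\F_{q^2}$. Hence the symbol of a unit in $I_v/\ell$ is given by its residue class
modulo $\ell$-th powers, and $\F_{q^2}^\times/\ell$ injects into this quotient.
Thus $y_n$ has non-zero image in $I_v\otimes W_n/\ell\cong W_n/\ell$.
\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
By \eqref{genus} and the lemma, $(A(K_n)_C/\ell)_{\theta,\xi}$ has dimension
$\max(t_\theta-1,0)$ over $W_n/\ell$ for $n\gg0$. By Nakayama's lemma,
$A(K_n)^\new$ vanishes exactly when all these dimensions are zero.
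\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of theorem \ref{formula}]
The primes of $K_n$ above $\Sigma$ are fixed by $C$. By theorem \ref{structure},
$C$ acts trivially on $A(K_n)^\new$ for $n\gg0$. So \eqref{genus} computes the
whole group:
\[ A(K_n)_{\theta,\xi}\cong(W_n/\ell^a)^{t_\theta}/(\text{image of }y_n). \]
In case a), lemma \ref{tame} shows that $y_n$ generates a free direct summand of
rank one whenever $t_\theta>0$. Summing over the $p^h-p^{h-1}$ characters $\xi$
and over all $\theta$ gives the assertion.

For b), let $\ell^{j(n,\theta,\xi)}$ be the order of the image of $y_n$ in
\eqref{genus}. Then
\[ e_n-e_{n-1}=p^{n-h}\sum_{\theta,\xi}\big(at_\theta-j(n,\theta,\xi)\big). \]
We must show that for $n\gg0$ the sum depends only on the parity of $n$, and that
it is constant if $p$ is not inert.

Let $v\in\Sigma_\theta$ lie above $q$, and fix $\bar\Q\subset\bar\Q_q$. The
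completions of $F_n$ and $K_n$ at the corresponding prime do not depend on $n$. So
there is an $m$, independent of $n$, such that the symbol of a unit at this prime
is determined by its class in
\[ Q=\big(\bar\Q_q^\times/(1+q^m\bar\Z_q)\big)\otimes W . \]
Hence the order of the image of $y_n$ in $I_v\otimes W_n$ is determined by the set
$V_n(y)\subset Q$ of classes of all conjugates of $y_n$.

For $\sigma\in\Gh$ write $\sigma y=\sum[s_i]\otimes f_i$ as in
\eqref{components}. For $\delta\in\Q_p^\times$ put
\[ V(\sigma y,\delta)=\Big\{\sum_if_i(x(s_ig_i))\ \Big|\
g_i\in\GL(k_p),\ \det g_i=\delta\Big\}\subset Q . \]
Let $H=\exp(p^{r'}\Z_p\tau)$ with $r'$ fixed and large. The set
$V(\sigma y,\delta)$ depends only on the class of $\sigma$ in the finite group
$\Gal(F_\infty/k)/H$. By lemmas \ref{continuity} and \ref{density}, for $n\gg0$
\[ V_n(y)=\bigcup_{\sigma\in\Gh}V(\sigma y,\det a_n). \]
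Since $\det a_n$ is $1$ for even $n$ and $p$ for odd $n$, the number
$j(n,\theta,\xi)$ depends only on the parity of $n$.

If $p$ is not inert, choose $\pi\in k_p^\times$ and $b\in\Z_p^\times$ with
$\pi\bar\pi b=p$, and put $d=\diag(1,b)$. The substitution $g_i=\pi g_i'd$ gives
$V(\sigma y,p)=V([\pi]\sigma\,dy,1)$. The element $d$ fixes $\phi$ and satisfies
$du(b')d^{-1}=u(bb')$. So it permutes the families $y_{\theta,\xi}$ for fixed
$\theta$, in a way which does not depend on $v$. Hence $\sum_\xi j(n,\theta,\xi)$
is the same for both parities.
\end{proof}

\begin{appendix}

\section{A consequence of Ratner's theorem}

Put $u^+(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. We need the
following case of Ratner's theorems \cite{Ra}; see \cite{CV} and, for a direct
treatment, \cite{Sha}.

\begin{athm}\label{ratner}
Let $\Omega_1,\dots,\Omega_d$ be cocompact lattices in $\SL_2(\Q_p)$. Assume that
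for $i\neq j$ and all $z\in\Q_p$, the groups $\Omega_i$ and
$u^+(z)\Omega_ju^+(-z)$ are not commensurable. Then the points
$(u^+(z),\dots,u^+(z))$ with $z\in p^{-m}\Z_p$ become equidistributed in
$\prod_i\Omega_i\backslash\SL_2(\Q_p)$ as $m\to\infty$.
\end{athm}

The same then holds for $z\in p^{-m}(1+p^j\Z_p)$, where $j\geq1$ is fixed. Indeed,
a limit of the corresponding measures is invariant under $u^+$ and bounded by
$p^j$ times Haar measure, and Haar measure is ergodic. The next lemma is a variant
of the main result of \cite{CV}. We keep the notation of \ref{reduction}.

\begin{alemma}\label{density}
Let $\Omega\subset R[1/p]^1$ have finite index. Let
$s_1,\dots,s_d\in k_p^\times$ be pairwise distinct modulo $\Q_p^\times k^\times$.
Let $\varphi_1,\dots,\varphi_d$ be functions on $\GL(k_p)$ which are left
invariant under $\Omega$ and right invariant under an open subgroup. Let
$H=\exp(p^{r'}\Z_p\tau)$ with $r'$ fixed and large. Then for $n\gg0$
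\[ \big\{(\varphi_i(s_ita_n))_i\mid t\in H\big\}
=\prod_i\varphi_i\big(s_i\SL(k_p)a_n\big). \]
\end{alemma}

\begin{proof}
For $t_0\in H$ put $\Omega_i=(s_it_0)^{-1}\Omega\,s_it_0$. Every subgroup of finite
index in $\Omega$ spans $B$ over $\Q$. By the theorem of Skolem and Noether, the
commensurator of $\Omega$ in $\GL(k_p)$ therefore lies in $\Q_p^\times B^\times$.
So the hypothesis of theorem \ref{ratner} can only fail if
\[ s_i\,t_0u^+(z)t_0^{-1}s_j^{-1}\in\Q_p^\times B^\times \]
for some $z$ and some $i\neq j$. For $z=0$ this is excluded, because
$k_p^\times\cap\Q_p^\times B^\times=\Q_p^\times k^\times$. The sets
$\Q_p^\times s_i^{-1}B^\times s_j$ contain only countably many unipotent elements
other than $1$, and each of these fixes a single line in $k_p$. We choose $t_0$
such that $\Q_pt_0$ is none of these lines. Then the theorem applies.

Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$, so that
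$a_n=a_{2m}a_\epsilon$. The functions $g\mapsto\varphi_i(s_iga_\epsilon)$ on
$\SL(k_p)$ are right invariant under a compact open subgroup $U$, and they take
finitely many values. Let $z\in p^{-m}(1+p^j\Z_p)$ with $m$ large. Let $\varrho$ be
the square root of $z^2-\tau^2$ with $\varrho/z$ close to $1$. Then
$t=(z+\tau)/\varrho$ lies in $H$. With
$w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ one computes
\[ u^+(z)\,w=t\,a_{2m}
\begin{pmatrix}p^m\varrho&-p^mz/\varrho\\0&(p^m\varrho)^{-1}\end{pmatrix}. \]
For $j$ fixed and large, the last matrix lies in $U$ as soon as $m\gg0$. Hence
\[ \varphi_i(s_it_0t\,a_n)=\varphi_i\big(s_it_0u^+(z)w\,a_\epsilon\big). \]
By equidistribution, the right hand sides take every possible tuple of values when
$m\gg0$.
\end{proof}

\section{A local computation}

We keep the notation of \ref{reduction}. The prime $q$ may divide the level, and it
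may be equal to $\ell$.

\begin{alemma}\label{continuity}
Let $f\in\Uh$ and $m\geq1$. There is a subgroup $\Omega\subset R[1/p]^1$ of finite
index such that
\[ f(x(\omega g))/f(x(g))\in1+q^m\bar\Z_q\qquad
(\omega\in\Omega,\ g\in\GL(k_p)). \]
\end{alemma}

\begin{proof}
Let $f$ have level $N\geq3$. Choose a complete discrete valuation ring $\Lambda$
with residue field $\bar\F_q$ over which $\C/\Oh$ has a smooth model $\mathcal E$
with rational $N$-torsion. The curve $\mathcal E_g$ underlying $x(g)$ is related to
$\mathcal E$ by a quasi-isogeny of $p$-power degree. So it has good reduction and
rational $N$-torsion over the same ring $\Lambda$. Its prime-to-$p$ torsion, and in
particular its $q$-divisible group, is identified with that of $\mathcal E$,
compatibly with the level structures.

An element $\omega\in R[1/p]^1$ induces an isomorphism from the special fibre of
$\mathcal E_g$ to that of $\mathcal E_{\omega g}$. It respects the level structure
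at $p$, and acts on the prime-to-$p$ torsion by $\omega$.

Fix $m'$. By Drinfeld's rigidity lemma (\cite{Ka} {\S}1.1) there is an $m_0$ such
that $q^{m_0}$ times any endomorphism of the $q$-divisible group of the special
fibre lifts to $\mathcal E[q^\infty]$ over $\Lambda/q^{m'}$. Suppose that
$\omega\equiv1\bmod Nq^{m_0+1}R[1/p]$. Then $\omega$ lifts to an automorphism of
$\mathcal E[q^\infty]$ over $\Lambda/q^{m'}$ which is the identity on the
$N$-torsion. By the theorem of Serre and Tate (\cite{Ka} {\S}1.2), the curves
$\mathcal E_g$ and $\mathcal E_{\omega g}$ are isomorphic over $\Lambda/q^{m'}$,
together with their two marked points of order $N$. We can therefore choose
Weierstrass equations over $\Lambda$ such that the coefficients and the marked
points agree modulo $q^{m'}$.

The formal groups of all the $\mathcal E_g$ are isomorphic. So the marked points
stay at a fixed distance from the origin. Their affine coordinates are thus bounded
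independently of $g$, and those for $g$ and for $\omega g$ become uniformly close
as $m'\to\infty$. Both $f$ and $1/f$ are polynomials in these coordinates, the
Weierstrass coefficients and the inverse of the discriminant. Hence the assertion
holds for $m'$ large enough.
\end{proof}

\end{appendix}

\begin{thebibliography}{BHKO}

\bibitem[BHKO]{BHKO} A.~Burungale, W.~He, S.~Kobayashi, K.~Ota: Hecke $L$-values,
definite Shimura sets and mod $\ell$ non-vanishing, arXiv:2408.13932.

\bibitem[Col]{Col} P.~Colmez: La conjecture de Birch et Swinnerton-Dyer $p$-adique,
Ast\'erisque 294 (2004).

\bibitem[Cor]{Cor} C.~Cornut: Mazur's conjecture on higher Heegner points, Invent.
Math. 148 (2002).

\bibitem[CV]{CV} C.~Cornut, V.~Vatsal: CM points and quaternion algebras, Doc. Math.
10 (2005).

\bibitem[Fi]{Fi} T.~Finis: Divisibility of anticyclotomic $L$-functions and theta
functions with complex multiplication, Ann. of Math. 163 (2006).

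\bibitem[Hi]{Hi} H.~Hida: Non-vanishing modulo $p$ of Hecke $L$-values and
application, in: $L$-functions and Galois representations, Cambridge Univ. Press
2007.

\bibitem[HK]{HK} A.~Huber, G.~Kings: Bloch-Kato conjecture and Main Conjecture of
Iwasawa theory for Dirichlet characters, Duke Math. J. 119 (2003).

\bibitem[Ih]{Ih} Y.~Ihara: On modular curves over finite fields, in: Discrete
subgroups of Lie groups and applications to moduli (Bombay 1973), Oxford Univ. Press
1975.

\bibitem[Iw]{Iw} K.~Iwasawa: On the $\mu$-invariants of $\Z_l$-extensions, in: Number
theory, algebraic geometry and commutative algebra, Kinokuniya 1973.

\bibitem[Ka]{Ka} N.~Katz: Serre-Tate local moduli, in: Surfaces alg\'ebriques,
Lecture Notes in Math. 868, Springer 1981.

\bibitem[KL]{KL} D.~Kubert, S.~Lang: Modular units, Springer 1981.

\bibitem[KuLe]{KuLe} D.~Kundu, A.~Lei: Growth of $p$-parts of ideal class groups and
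fine Selmer groups in $\Z_q$-extensions with $p\neq q$, arXiv:2302.13744.

\bibitem[La]{La} J.~Lamplugh: An analogue of the Washington-Sinnott theorem for
elliptic curves with complex multiplication I, J. London Math. Soc. 91 (2015).

\bibitem[LV]{LV} A.~Lei, D.~Valli\`eres: The non-$\ell$-part of the number of
spanning trees in abelian $\ell$-towers of multigraphs, arXiv:2201.05186.

\bibitem[Ra]{Ra} M.~Ratner: Raghunathan's conjectures for Cartesian products of real
and $p$-adic Lie groups, Duke Math. J. 77 (1995).

\bibitem[Sha]{Sha} N.~Shah: Unipotent flows on products of $\SL(2,K)/\Gamma$'s,
S\'eminaires et Congr\`es 20 (2009).

\bibitem[Shi]{Shi} G.~Shimura: Introduction to the arithmetic theory of automorphic
functions, Princeton Univ. Press 1971.

\bibitem[Va]{Va} V.~Vatsal: Special values of anticyclotomic $L$-functions, Duke
Math. J. 116 (2003).

\bibitem[W1]{W1} L.~Washington: Class numbers and $\Z_p$-extensions, Math. Ann. 214
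(1975), 177--193.

\bibitem[W2]{W2} L.~Washington: The non-$p$-part of the class number in a cyclotomic
$\Z_p$-extension, Invent. Math. 49 (1978).

\end{thebibliography}

\end{document}
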